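\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\KL}{KL}
\newcommand{\one}{\mathbf 1}
\newcommand{\JD}{\mathcal D}

\begin{document}

\title[The Price of Unanimity]{The Price of Unanimity:\\ Interpretive Disagreement in Large Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much evidence a group needs in order to act together when its members share a prior and payoffs but read signals differently. We determine the exact large-sample rate at which a disputed source can replace a commonly understood one, leaving every member at least as well off in every decision problem. The rate is a supremum of ratios of R\'enyi divergences, in which the group enters through a joint divergence that combines likelihoods from different members' models. The result holds for any finite number of states and any number of agents. It yields a cardinal, prior-free measure of disagreement, the price of unanimity, and a completion of the inclusion preorder of Bilotta, Braghieri, Raymond and Whitmeyer. A second theorem gives the exact rate between two disputed sources when priors may differ. Equivalently, it extends the large-sample Blackwell theorem to experiments with an arbitrary nuisance parameter.
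\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Committees that cannot agree on what the evidence means often ask for more of it. A drug panel orders another trial, an investment committee waits for another quarter of returns, and a hospital extends the pilot of a diagnostic algorithm. The members may want exactly the same thing. They need the extra data because they read each observation differently and one course of action has to satisfy them all.

\citet{bbrw} isolate this friction in a model where agents differ only in their signal likelihoods. They ask for a measure of disagreement that depends on the agents' models alone and that tracks how hard it is to act jointly. Their inclusion preorder meets both requirements, but it ranks two pairs of models only if all four lie on a line. Their scalar completion, cosine similarity, ranks all pairs, but it depends on the prior and is selected by a geometric symmetry. Neither says how much disagreement costs.

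In this paper, we measure disagreement by the amount of evidence needed to overcome it. Suppose one agent believes that $n$ observations are enough to meet some reservation payoff. We ask how many observations guarantee a plan that \emph{every} agent believes will meet it, whatever the decision problem. If this number grows like $\kappa n$, we call $\kappa$ the price of unanimity. A price of three means that the group needs three times as much data as a member acting alone.

Our main result computes this price. More generally, Theorem~\ref{thm:main} gives the number of observations of a disputed source $M$ that replace one observation of a commonly understood source $q$:
\[
\rho(M\mid q)=\sup_\alpha\frac{D_\alpha(q)}{\JD_\alpha(M)}.
\]
The numerator is a multivariate R\'enyi divergence. The denominator is a joint divergence of the group, computed from the likelihoods of a single observation. The participation constraints hold exactly, and one sample size serves for all decision problems, including those whose stakes grow with the sample. The rate is finite unless what one agent expects to see in one state is what some agent expects to see in another. Agents who draw opposite conclusions from every single signal may therefore still reach agreement at a finite price.

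We give two applications. The price of unanimity of the segment between two models is a prior-free completion of the inclusion preorder. And a maxmin decision maker who entertains a convex set of likelihoods in each state needs, to first order, no more data than she would need if she knew that her worst model was true.

Finally, we let priors differ and let both sources be disputed. Theorem~\ref{thm:free} gives the exact rate at which one source can replace the other with the consent of all agents. In statistical language, this is the large-sample comparison of experiments with a nuisance parameter, which may range over an infinite set.

\subsection{Related Work.}
The comparison of experiments begins with \citet{blackwell51,blackwell53}. \citet{ms} compare repeated experiments in a fixed decision problem, and \citet{fii} do so for biased learners. \citet{mpst} require one sample size to work for all problems and show that, with two states, R\'enyi divergences govern the comparison. \citet{ffht} treat finitely many states using preordered semirings, and \citet{haapasalo} covers general signal spaces and optimal conversion rates. These last three papers assume that likelihoods are known. With one agent, our formulas reduce to the rate that their results give for finite experiments. With several agents, the experiments to be compared are mixtures of products, with arbitrary weights, and those results do not apply.

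A second literature compares sets of experiments at a fixed sample size \citep{grt,wang}, or compares experiments after a nuisance parameter has been integrated out \citep{gd}. The minimax reduction to mixtures with which our proofs start is familiar from this work. To our knowledge, the corresponding large-sample rates were not known.

Our results also relate to composite hypothesis testing. \citet{hs} construct least favorable pairs for two-alternating capacities, and \citet{buja} characterizes when least favorable experiments exist for finitely many states. \citet{msw} show that composite error exponents need not equal the worst pairwise ones. Closest to us, \citet{bv} characterize when one substochastic map transforms a pair of families into another, up to a subexponential loss. Their criterion uses R\'enyi divergences from geometric means, which are the divergences of the led weightings defined below. We need exact dominance in all decision problems with many states. Under a common prior, moreover, no single map attains the optimal rate in general (Section~\ref{sec:prior}).

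\medskip
\noindent\textbf{Roadmap.} Section~\ref{sec:model} sets up the model and the divergences. Section~\ref{sec:measure} states the main theorem and defines the price of unanimity. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:free} treats heterogeneous priors. Section~\ref{sec:disc} discusses cosine similarity and the role of the common prior, and Section~\ref{sec:con} concludes. All proofs are in Appendix~\ref{sec:proofs}.

\section{Model}\label{sec:model}

\subsection{Framework}
There is a finite set $\Omega$ of $d\ge2$ states and a nonempty, possibly infinite, set $I$ of agents. A \emph{model} $m$ assigns to each state a distribution $m_\omega$ on a finite signal space. A \emph{group} $M=(m_i)_{i\in I}$ is a profile of models on a common signal space $S$. Agent $i$ believes that in state $\omega$ a sample of $N$ observations has the product distribution $m_{i\omega}^N$. We assume throughout that all likelihoods in the models under consideration are at least some $\eta>0$.

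The agents share a full-support prior $p$. A decision problem is a finite action set $A$ with a common utility $u\colon A\times\Omega\to\mathbb R$, extended linearly to mixed actions. A \emph{protocol} is a map $\sigma\colon S^N\to\Delta(A)$. Its payoff in state $\omega$ under model $m$ is
\[
U(\sigma;m,\omega)\coloneqq\sum_{\mathbf s\in S^N}m_\omega^N(\mathbf s)\,u(\sigma(\mathbf s),\omega).
\]
As in \citet{bbrw}, $\sigma$ is \emph{acceptable} to agent $i$ at reservation payoff $\bar u$ if $\sum_\omega p(\omega)U(\sigma;m_i,\omega)\ge\bar u$. It is \emph{jointly acceptable} if it is acceptable to every agent.

\begin{defn}
The group $M$ is \emph{separated} if there is $\delta>0$ such that $\|m_{i\omega}-m_{j\omega'}\|_1^2\ge2\delta$ for all $i,j\in I$ and all $\omega\ne\omega'$.
\end{defn}

If the set of models is finite or closed, this says only that $m_{i\omega}\ne m_{j\omega'}$ whenever $\omega\neq\omega'$.

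\subsection{Divergences Across Models}
Let $\mathcal A$ be the set of vectors $\alpha\in\mathbb R^\Omega$, other than unit vectors, that sum to one and either are nonnegative or have exactly one positive entry. For a model $q$, put
\[
D_\alpha(q)\coloneqq\Big|\log\sum_s\prod_\omega q_\omega(s)^{\alpha_\omega}\Big|.
\]
Up to normalization, these are the multivariate R\'enyi divergences of \citet{ffht}.

For a group, we also need to combine likelihoods that belong to different agents. A \emph{weighting} is a finitely supported function $w\colon I\times\Omega\to\mathbb R$ whose entries sum to one. Its divergence is
\[
D_w(M)\coloneqq\Big|\log\sum_s\prod_{i,\omega}m_{i\omega}(s)^{w(i,\omega)}\Big|.
\]
Its \emph{state marginal} is $(\sum_iw(i,\omega))_\omega$ and its \emph{agent marginal} is $(\sum_\omega w(i,\omega))_i$. Two kinds of weighting matter.
\begin{itemize}
\item $w$ is \emph{hybrid} if it is nonnegative and has at most one nonzero entry in each state.
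\item $w$ is \emph{led by} $(i,\omega)$ if $w(j,\omega)=0$ for $j\ne i$, and $w(j,\omega')\le0$ for all $j$ and all $\omega'\ne\omega$.
\end{itemize}
A hybrid weighting measures the informativeness of a \emph{hybrid model}, which borrows its likelihood in each state from a possibly different agent.

\begin{defn}[Joint divergence]\label{def:joint}
Let $\alpha\in\mathcal A$. If $\alpha\ge0$, then $\JD_\alpha(M)$ is the infimum of $D_w(M)$ over hybrid weightings with state marginal $\alpha$. If $\alpha_\omega>1$, then
\[
\JD_\alpha(M)\coloneqq\inf\sum_{j\in J}\tau_jD_{w^j}(M).
\]
Here the infimum is over finite sets $J\subseteq I$, probability vectors $\tau\in\Delta(J)$, and weightings $w^j$ led by $(j,\omega)$, such that $\sum_j\tau_jw^j$ has state marginal $\alpha$ and a nonnegative agent marginal.
\end{defn}

Placing all weight on one agent shows that $\JD_\alpha(M)\le D_\alpha(m_i)$ for every $i$. Equality holds when there is only one agent.

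\section{Measuring Disagreement}\label{sec:measure}

Fix a benchmark model $q$ on a finite signal space $\hat S$. One can think of $q$ as a test that everyone understands and of $M$ as the agents' views of a new one.

\begin{defn}[Exchange rate]\label{def:rate}
Let $N(n)$ be the least $N$ with the following property, and $\infty$ if there is none. For every decision problem and reservation payoff, if some protocol on $\hat S^n$ is acceptable under $q$, then some protocol on $S^N$ is jointly acceptable under $M$. The \emph{exchange rate} is $\rho(M\mid q)\coloneqq\limsup_nN(n)/n$.
\end{defn}

The definition does not depend on $p$, since a change of prior can be absorbed into $u$. Our main result identifies the exchange rate.

\begin{theorem}\label{thm:main}
If $M$ is separated, then $N(n)/n$ converges, and
\[
\rho(M\mid q)=\sup_{\alpha\in\mathcal A}\frac{D_\alpha(q)}{\JD_\alpha(M)}<\infty.
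\]
Moreover, there is a constant $C$, depending only on $d,|S|,|\hat S|,\eta$ and $\delta$, such that
\[
N(n)\le\rho(M\mid q)\,n+Cn^{2/3}(\log n)^{1/3}\qquad\text{for all }n\ge C.
\]
If instead $m_{i\omega}=m_{j\omega'}$ for some agents $i,j$ and some states with $q_\omega\ne q_{\omega'}$, then $N(n)=\infty$ for all large $n$.
\end{theorem}

The two parts of the joint divergence correspond to two obstacles to agreement. The first is confusion between states. If one agent expects a sample in state $\omega$ and another expects it in state $\omega'$, then whatever the protocol does there looks like a mistake to one of them. Hybrid weightings measure how often this happens.

The second obstacle concerns long-shot bets, which pay a little in one state and lose a lot in the others. Betting on the samples that convince agent $j$ exposes agent $k$ to losses. The group can compensate $k$ by also betting on samples that convince her, but this exposes others in turn. The condition on the agent marginal in Definition~\ref{def:joint} is the dual form of the requirement that all these compensations be paid at once. Theorem~\ref{thm:main} says that, however many actions a decision problem has, there is no third obstacle. The size of the group does not enter the constant $C$.

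We now take the benchmark to be a member's own model.

\begin{defn}[Price of unanimity]
Let $N^\circ(n)$ be the least $N$ such that, for every decision problem and reservation payoff, if some agent has an acceptable protocol on $S^n$, then there is a jointly acceptable protocol on $S^N$. The \emph{price of unanimity} is $\kappa(M)\coloneqq\limsup_nN^\circ(n)/n$.
\end{defn}

\begin{corollary}\label{cor:price}
If $M$ is separated, then $N^\circ(n)/n$ converges, and
\[
\kappa(M)=\sup_{\alpha\in\mathcal A}\frac{\sup_iD_\alpha(m_i)}{\JD_\alpha(M)}\in[1,\infty).
\]
\end{corollary}

The price compares the information that the most confident member sees in the data with the information that the group can use. It reflects disagreement about both the strength of the evidence and its direction. The next example shows that the second kind need not add anything to the first.

\begin{example}\label{ex:basic}
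Let there be two states and two signals, and let $m^z$ be the model in which the signal matches the state with probability $z$. Take $M=(m^{0.95},m^{0.4})$. Every signal moves the two agents' beliefs in opposite directions, yet the group is separated.

Each of the four hybrid models has one likelihood ratio of at least $3/2$ and one of at most $2/3$, so it Blackwell dominates $m^{0.4}$. Hence $\JD_\alpha(M)=D_\alpha(m^{0.4})$ for $\alpha\ge0$. For such $\alpha$,
\[
D_\alpha(m^z)=\int_{|\alpha_1-1/2|}^{1/2}\ell_z\tanh(\ell_zv)\,dv,\qquad\ell_z\coloneqq\Big|\log\frac z{1-z}\Big|.
\]
Since $\tanh(\ell_{0.95}v)/\tanh(\ell_{0.4}v)$ decreases in $v$, the ratio in Corollary~\ref{cor:price} is largest over $\alpha\geq0$ at $\alpha=(\frac12,\frac12)$. If $\alpha$ has an entry $1+\beta>1$, the numerator is at most $\beta\log19$. By Jensen's inequality, the denominator is at least $\beta$ times the smallest Kullback--Leibler divergence of a hybrid model, which is $0.2\log1.5$. The ratio is then below $37$. Therefore
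\[
\kappa(m^{0.95},m^{0.4})=\frac{\log0.19}{\log0.96}\approx40.7.
\]
This equals $\rho(m^{0.4}\mid m^{0.95})$, the factor that the second agent would need if she were deciding alone. By contrast, $\kappa(m^{0.6},m^{0.4})=\infty$, by the last part of Theorem~\ref{thm:main}.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Completing the Inclusion Preorder}
\citet[Proposition~1]{bbrw} show that $(m,m')$ is more agreeable than $(\tilde m,\tilde m')$ in their inclusion preorder, written $(m,m')\succeq^I(\tilde m,\tilde m')$, if and only if $m,m'\in\conv\{\tilde m,\tilde m'\}$. Example~\ref{ex:basic} shows that repetition can overturn this ranking. The pair $(m^{0.6},m^{0.4})$ is more agreeable than $(m^{0.95},m^{0.4})$, but its price is infinite.

The reason is that, with one observation, a protocol acceptable to two agents is also acceptable to everyone whose model lies between theirs. With many observations this is a further requirement. Imposing it restores the ranking.

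\begin{proposition}\label{prop:completion}
Let $\bar\kappa(m,m')\coloneqq\kappa(\conv\{m,m'\})$. Then $\bar\kappa$ does not depend on the prior, and
\[
(m,m')\succeq^I(\tilde m,\tilde m')\quad\Longrightarrow\quad\bar\kappa(m,m')\le\bar\kappa(\tilde m,\tilde m').
\]
\end{proposition}

Ranking pairs by $\bar\kappa$ thus gives a complete, prior-free preorder that extends $\succeq^I$, although it may tie pairs that $\succeq^I$ ranks strictly. Because Corollary~\ref{cor:price} allows a continuum of agents, it computes $\bar\kappa$ whenever the segment is separated.

\subsection{Robust Choice}
The group can also be read as one maxmin decision maker who is unsure of the likelihoods. Then $N(n)$ is the sample size at which her guaranteed payoff reaches the value of $n$ observations of $q$ in every problem. She needs at least as much data as she would under any one of her models. For a natural class of uncertainty sets, she needs no more.

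\begin{proposition}\label{prop:robust}
Let $(\mathcal P_\omega)_{\omega\in\Omega}$ be pairwise disjoint, compact, convex sets of full-support distributions on $S$. Let $M$ consist of all models $m$ with $m_\omega\in\mathcal P_\omega$ for every $\omega$. Then
\[
\rho(M\mid q)=\sup_{m\in M}\rho(m\mid q).
\]
\end{proposition}

This is a large-sample counterpart of the theorem of \citet{hs}. It holds for any number of states and arbitrary convex sets, and it does not require that one model be least favorable in all problems.

\section{Comparing Disputed Sources: Heterogeneous Priors}\label{sec:free}

Now suppose that the benchmark is disputed too. Agent $i$ has model $m_i$ of one source and model $\hat m_i$ of another, whose signal space is $\hat S$. Write $\hat M=(\hat m_i)_{i\in I}$. We also drop the common prior. A protocol is then sure to be preferred only if it is better in each state.

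\begin{defn}
Let $N^*(n)$ be the least $N$ such that, for every decision problem and every protocol $\hat\sigma$ on $\hat S^n$, there is a protocol $\sigma$ on $S^N$ with
\[
U(\sigma;m_i,\omega)\ge U(\hat\sigma;\hat m_i,\omega)\qquad\text{for all }i\in I\text{ and }\omega\in\Omega.
\]
Put $\rho^*(M\mid\hat M)\coloneqq\limsup_nN^*(n)/n$.
\end{defn}

For a statistician, $\omega$ is the parameter of interest and $i$ is a nuisance parameter. The definition asks that every risk function attainable with one experiment be matched with the other, for all losses that do not involve $i$.

\begin{theorem}\label{thm:free}
If $M$ is separated, then $N^*(n)/n$ converges, and
\[
\rho^*(M\mid\hat M)=\sup_w\frac{D_w(\hat M)}{D_w(M)}<\infty,
\]
where $w$ ranges over all hybrid and led weightings other than unit vectors. The upper bound of Theorem~\ref{thm:main} holds with $N^*$ and $\rho^*$ in place of $N$ and $\rho$.
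\end{theorem}

In particular, compare the two sources at the same sample size. If the supremum is below one, then $M$ dominates $\hat M$ in all large samples. If it is above one, dominance fails in all large samples.

One might try to obtain this result by applying \citet{ffht} to the enlarged state space $I\times\Omega$. That would require a single garbling that carries $m_{i\omega}^N$ to $\hat m_{i\omega}^n$ for all $i$ and $\omega$. If the agents agree about the first source and disagree about the second, no such garbling exists at any sample size, while $\rho^*$ is finite.

\section{Discussion}\label{sec:disc}

\subsection{Relation to Cosine Similarity}
The cosine between two agents' joint distributions of states and signals can be a poor guide to the price of unanimity. The pair $(m^{1/2+z},m^{1/2-z})$ has infinite price, and its cosine tends to one as $z\to0$. Conversely, suppose the agents agree about an informative test but disagree about the distribution of an irrelevant label attached to each result. They can ignore the label, so the price is one, yet the cosine can be arbitrarily close to zero.

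A different cosine does appear in a simple case. Let there be two states, and let an observation consist of $k+l$ independent symmetric binary tests of the same accuracy $z\neq\frac12$. Two agents agree on $k\ge1$ of them and read the other $l$ in opposite directions. Discarding the disputed tests gives $\kappa\le(k+l)/k$. The disputed tests are uninformative in a hybrid of the two models, so Corollary~\ref{cor:price} gives equality. Thus $\kappa=2/(1+c)$, where $c=(k-l)/(k+l)$ is the cosine between the agents' \emph{log-likelihood ratios}, viewed as vectors in $\mathbb R^S$.

\subsection{Common vs.\ Heterogeneous Priors}\label{sec:prior}
If $\hat m_i=q$ for every $i$, then $\rho(M\mid q)\le\rho^*(M\mid\hat M)$. The inequality can be strict. With rows indexed by states, let
\[
q=m_1=\begin{pmatrix}0.2&0.05&0.75\\0.05&0.2&0.75\end{pmatrix},
\qquad
m_2=\begin{pmatrix}0.4&0.1&0.5\\0.1&0.4&0.5\end{pmatrix}.
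\]
The agents disagree only about how often the test is inconclusive. Under a common prior they have the same posteriors, so one protocol is optimal for both. Since $m_2$ Blackwell dominates $m_1$, we have $\rho(M\mid q)=1$. Now put weight $1+\beta$ on $(1,\omega_1)$ and $-\beta$ on $(2,\omega_2)$. As $\beta\to\infty$, the ratio in Theorem~\ref{thm:free} tends to $\log4/\log2$, so $\rho^*\ge2$.

A common prior lets the group offset an agent's losses in one state with gains in another, and here this saves at least half of the data. A garbling that worked for all agents at once would give state-by-state dominance. Such garblings therefore cannot attain the rate in Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:con}

Interpretive disagreement has a cost that can be stated in observations. We have shown that this cost is linear in the sample size for every separated group, and that its slope is determined by divergences taken across the members' models. The resulting measure ranks all groups and does not depend on the prior or on the decision problem.

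Some questions remain open. We have assumed finitely many signals and likelihoods bounded away from zero, and we do not claim that the order of the error term is optimal. We have also not determined the rate between two disputed sources under a \emph{common} prior. Theorem~\ref{thm:free} bounds it from above, and Theorem~\ref{thm:main} determines it when the benchmark is undisputed.

\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{sec:proofs}

The upper bounds in both theorems rest on three lemmas. Lemma~\ref{lem:dual} turns the divergence inequalities into statements about empirical distributions. Lemma~\ref{lem:types} shows that a few extra observations give these statements exponential slack. Lemma~\ref{lem:garble} uses the slack to produce an exact garbling.

\subsection{Preliminaries}
We write $\theta=(i,\omega)$ for an agent--state pair, and $\theta'\perp\theta$ if the two pairs have different states. For a measure $\mu$ and a function $f$, put $\mu(f)=\sum_x\mu(x)f(x)$. In the setting of Theorem~\ref{thm:main}, put $\hat m_i=q$ for all $i$. Let $R$ and $R^*$ be the suprema in Theorems~\ref{thm:main} and~\ref{thm:free}.

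Let $L=\log(1/\eta)$, $K_\theta(t)=\KL(t\|m_\theta)$ and $\hat K_\theta(\hat t)=\KL(\hat t\|\hat m_\theta)$. These functions are continuous and convex, with values in $[0,L]$. The difference $K_{\theta'}(t)-K_\theta(t)$ is the expectation under $t$ of a function bounded by $L$ in absolute value, and likewise for $\hat K$. By Pinsker's inequality, separation gives
\begin{equation}\label{eq:sep}
\KL(m_\theta\|m_{\theta'})\ge\delta\quad\text{and}\quad K_\theta+K_{\theta'}\ge\delta/2\qquad\text{if }\theta'\perp\theta.
\end{equation}
In particular $\delta\le L$. Since a weighting sums to one, Gibbs' variational principle gives
\begin{equation}\label{eq:gibbs}
\min_{t\in\Delta(S)}\sum_\theta w(\theta)K_\theta(t)=-\log\sum_s\prod_\theta m_\theta(s)^{w(\theta)}=
\begin{cases}D_w(M)&\text{if $w$ is hybrid,}\\-D_w(M)&\text{if $w$ is led.}\end{cases}
\end{equation}
The same holds for $\hat M$.

Let $w$ be hybrid or led, with largest entry $w^*$. By \eqref{eq:gibbs}, $D_w(\hat M)\le|1-w^*|L$. If $w$ is led by $\theta$, taking $t=m_\theta$ gives $D_w(M)\ge(w^*-1)\delta$. If $w$ is hybrid, its second largest entry is at least $(1-w^*)/d$, so \eqref{eq:sep} gives $D_w(M)\ge(1-w^*)\delta/(2d)$. Hence all denominators in the theorems are positive, and
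\[
R,\,R^*\le\bar r\coloneqq2dL/\delta.
\]

We use the minimax theorem in the following form. Finitely many continuous concave functions on a compact convex set are simultaneously nonnegative at some point if every combination of them with strictly positive coefficients has a nonnegative maximum.

\subsection{A Duality Lemma}

\begin{lemma}\label{lem:dual}
Let $I$ be finite. Let $r\ge R$ in the setting of Theorem~\ref{thm:main}, or $r\ge R^*$ in the setting of Theorem~\ref{thm:free}.
\begin{enumerate}
\item[(a)] In both settings, for every $t\in\Delta(S)$ and $\varphi\colon\Omega\to I$, there is $\hat t\in\Delta(\hat S)$ with $\hat K_\theta(\hat t)\le rK_\theta(t)$ for all $\theta=(\varphi(\omega),\omega)$. Moreover, $\KL(\hat m_\theta\|\hat m_{\theta'})\le r\KL(m_\theta\|m_{\theta'})$ whenever $\theta'\perp\theta$.
\item[(b)] In the setting of Theorem~\ref{thm:main}, fix $\hat t$ and $\omega$. Put $z=\KL(\hat t\|q_\omega)$ and $\ell_{\omega'}=\KL(\hat t\|q_{\omega'})-z$. There are $t_j\in\Delta(S)$ and $v_j\in[0,z]$, for $j\in I$, such that for all $j,k\in I$ and $\omega'\ne\omega$,
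\[
rK_{j\omega}(t_j)\le v_j,\qquad r\big[K_{k\omega'}(t_j)-K_{j\omega}(t_j)\big]\ge\ell_{\omega'}+v_k-v_j.
\]
\item[(c)] In the setting of Theorem~\ref{thm:free}, for every $\hat t$ and $\theta$ there is $t\in\Delta(S)$ such that for all $\theta'\perp\theta$,
\[
rK_\theta(t)\le\hat K_\theta(\hat t),\qquad r\big[K_{\theta'}(t)-K_\theta(t)\big]\ge\hat K_{\theta'}(\hat t)-\hat K_\theta(\hat t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $rK_\theta(t)-\hat K_\theta(\cdot)$ are concave. After normalization, the coefficients of a positive combination form a hybrid weighting $w$. By \eqref{eq:gibbs}, the maximum of the combination is at least $rD_w(M)-D_w(\hat M)$, which is nonnegative in both settings. For the last claim, choose $\varphi$ to select both $\theta$ and $\theta'$, and take $t=m_\theta$. This forces $\hat t=\hat m_\theta$.

(b) The slacks in the required inequalities are concave in $(t_j,v_j)_{j\in I}$. Give them coefficients $\tau_j>0$ and $\beta_{jk\omega'}>0$. Put $e_j=\sum_{k,\omega'}(\beta_{jk\omega'}-\beta_{kj\omega'})$ and
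\[
F_j(\tau)=\max_t\Big\{\sum_{k,\omega'}\beta_{jk\omega'}\big[K_{k\omega'}(t)-K_{j\omega}(t)\big]-\tau K_{j\omega}(t)\Big\}.
\]
The coefficient of $v_j$ in the combination is $\tau_j+e_j$, so the maximum of the combination is
\begin{equation}\label{eq:lagr}
r\sum_jF_j(\tau_j)+z\sum_j\max\{\tau_j+e_j,0\}-\sum_{j,k,\omega'}\beta_{jk\omega'}\ell_{\omega'}.
\end{equation}
We must show that this is nonnegative. Each $F_j$ is nonincreasing, so replacing $\tau_j$ by $\max\{\tau_j,-e_j\}$ does not increase \eqref{eq:lagr}. We may therefore assume that $\tau_j+e_j\ge0$ for all $j$. After rescaling all coefficients, we may also assume that $\sum_j\tau_j=1$.

Let $w^j$ be the weighting led by $(j,\omega)$ with $w^j(k,\omega')=-\beta_{jk\omega'}/\tau_j$ for $\omega'\neq\omega$. By \eqref{eq:gibbs}, $F_j(\tau_j)=\tau_jD_{w^j}(M)$. The agent marginal of $\sum_j\tau_jw^j$ is $(\tau_j+e_j)_j\ge0$. Let $\alpha$ be its state marginal. Then the first term of \eqref{eq:lagr} is at least $r\JD_\alpha(M)\ge D_\alpha(q)$. Since $\sum_je_j=0$, the other two terms add up to $\sum_{\omega'\in\Omega}\alpha_{\omega'}\KL(\hat t\|q_{\omega'})$, which is at least $-D_\alpha(q)$ by \eqref{eq:gibbs}.

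(c) Put $\Gamma_{\theta'}(t)=\hat K_{\theta'}(\hat t)-rK_{\theta'}(t)$. We need the concave functions $\Gamma_\theta$ and $\Gamma_\theta-\Gamma_{\theta'}$, for $\theta'\perp\theta$, to be nonnegative at one point. Scale a positive combination so that the coefficient of the first function is one. It then equals $\sum_{\theta'}w(\theta')\Gamma_{\theta'}$ for a weighting $w$ led by $\theta$. By \eqref{eq:gibbs}, its maximum is at least $rD_w(M)-D_w(\hat M)\ge0$.
\end{proof}

\subsection{Estimates for Types}\label{sec:types}
Keep the hypotheses of Lemma~\ref{lem:dual}, with $r\le\bar r$. Fix $c_0>0$ with $c_0+(\bar r+2)L\sqrt{2c_0}\le\delta/2$. For $\varepsilon\in(0,1]$, put
\[
N=\lceil(r+\varepsilon)n\rceil,\qquad\zeta=c_0\varepsilon^2,\qquad h=\frac{\varepsilon\delta}{2L},\qquad\gamma=\frac{h\zeta}2.
\]
Then $\gamma$ is a constant multiple of $\varepsilon^3$, $h\le1/2$, and
\begin{equation}\label{eq:const}
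\gamma\le\varepsilon\zeta\le\zeta,\qquad\zeta+(r+2)L\sqrt{2\zeta}\le\varepsilon\delta/2,\qquad\varepsilon\delta-hL=\varepsilon\delta/2\ge\gamma.
\end{equation}
We write $f\lesssim g$ if $f\le n^Cg$ for all $n\ge2$, where $C$ depends only on $d,|S|,|\hat S|,\eta$ and $\delta$. In particular, $C$ does not depend on $\varepsilon$ or on $I$. We write $f\approx g$ if $f\lesssim g\lesssim f$.

The \emph{type} of a sample is its empirical distribution. We use $x$ for types of $S^N$ and $y$ for types of $\hat S^n$, and write $m_\theta^N(x)$ and $\hat m_\theta^n(y)$ for their probabilities. The type is a sufficient statistic for all i.i.d.\ distributions at once. We use the following standard facts \citep[Chapter~2]{ck}, and their analogues for $y$. There are at most $(N+1)^{|S|}$ types, and
\[
(N+1)^{-|S|}e^{-NK_\theta(x)}\le m_\theta^N(x)\le e^{-NK_\theta(x)},\qquad
\frac{m_{\theta'}^N(x)}{m_\theta^N(x)}=e^{-N[K_{\theta'}(x)-K_\theta(x)]}.
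\]
Any $t\in\Delta(S)$ can be rounded to a type $x$ that differs from it by at most $1/N$ in each coordinate. Then $N|K_\theta(x)-K_\theta(t)|\le|S|(L+1+\log N)$. Hence
\begin{equation}\label{eq:round}
m_\theta^N(x)\approx e^{-(r+\varepsilon)nK_\theta(t)}\qquad\text{for all }\theta.
\end{equation}
Likewise, any $\hat t$ can be rounded to a type $y$ with $\hat m_\theta^n(y)\approx e^{-n\hat K_\theta(\hat t)}$ for all $\theta$.

Call $x$ \emph{$\theta$-typical} if $K_\theta(x)\le\zeta$, and call $y$ $\theta$-typical if $\hat K_\theta(y)\le\zeta$.

\begin{lemma}\label{lem:types}\leavevmode
\begin{enumerate}
\item[(a)] Under $m_\theta^N$, the probability that $x$ is not $\theta$-typical is $\lesssim e^{-\gamma n}$. If $\theta'\perp\theta$, no $x$ is both $\theta$-typical and $\theta'$-typical.
\item[(b)] If $x$ and $y$ are $\theta$-typical and $\theta'\perp\theta$, then $m_{\theta'}^N(x)\lesssim e^{-\gamma n}\hat m_{\theta'}^n(y)$.
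\item[(c)] For every $x$ and $\varphi\colon\Omega\to I$ there is a type $y(x,\varphi)$ such that, for all $\theta=(\varphi(\omega),\omega)$,
\[
m_\theta^N(x)\lesssim e^{-\varepsilon nK_\theta(x)}\,\hat m_\theta^n(y(x,\varphi)).
\]
\item[(d)] For every $t\in\Delta(S)$ and $\theta$ there is a type $x$ such that, for all $\theta'\perp\theta$,
\[
m_\theta^N(x)\gtrsim e^{-n(1-h)rK_\theta(t)},\qquad
\frac{m_{\theta'}^N(x)}{m_\theta^N(x)}\lesssim e^{-n(1-h)r[K_{\theta'}(t)-K_\theta(t)]-n\varepsilon\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) follows from $N\zeta\ge\gamma n$. Let $x$ and $y$ be $\theta$-typical, let $\theta'\perp\theta$, and put $G=\KL(m_\theta\|m_{\theta'})\ge\delta$. By Pinsker's inequality, $\|x-m_\theta\|_1$ and $\|y-\hat m_\theta\|_1$ are at most $\sqrt{2\zeta}$. Thus
\[
K_{\theta'}(x)\ge K_{\theta'}(x)-K_\theta(x)\ge G-L\sqrt{2\zeta}>\zeta.
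\]
This bound does not involve $y$, and it completes (a). Using Lemma~\ref{lem:dual}(a), we get in the same way $\hat K_{\theta'}(y)\le\zeta+rG+L\sqrt{2\zeta}$. By \eqref{eq:const}, $(r+\varepsilon)K_{\theta'}(x)-\hat K_{\theta'}(y)\ge\varepsilon\delta/2\ge\gamma$, which gives (b).

For (c), apply Lemma~\ref{lem:dual}(a) with $t=x$ and round $\hat t$ to a type. For (d), put
\[
t'=\frac{(1-h)r\,t+(\varepsilon+hr)\,m_\theta}{r+\varepsilon}.
\]
Convexity gives $(r+\varepsilon)K_\theta(t')\le(1-h)rK_\theta(t)$. Linearity and \eqref{eq:sep} give
\[
(r+\varepsilon)[K_{\theta'}(t')-K_\theta(t')]\ge(1-h)r[K_{\theta'}(t)-K_\theta(t)]+\varepsilon\delta.
\]
Now round $t'$ to a type and use \eqref{eq:round}.
\end{proof}

\subsection{A Garbling Lemma}
In the next lemma, $\chi_\theta(x)$ is the share of signal $x$ that is treated as evidence for $\theta$, and $b_y(x)$ is a leftover share that is sent to $y$ by default. The function $f_{\theta y}$ supplies the probability that $y$ must have under $\theta$. Condition (iii) says that the other contributions to $y$ do not exceed this probability.\footnote{Correcting a nearly exact garbling by solving a nearly diagonal linear system is also how \citet{ffht} show that many copies of an experiment with distinct likelihoods dominate any fixed full-support experiment.}

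\begin{lemma}\label{lem:garble}
Let $\Theta,X,Y$ be finite, and let $P_\theta\in\Delta(X)$ and $Q_\theta\in\Delta(Y)$ for $\theta\in\Theta$, with each $Q_\theta$ of full support. Let $\chi_\theta$, $b_y$ and $\psi_{\theta y}$ be nonnegative functions on $X$, and let $c_{\theta y}\ge0$ be constants. Put $b=\sum_yb_y$ and $f_{\theta y}=c_{\theta y}\chi_\theta+\psi_{\theta y}$. Suppose that, for all $\theta$ and $y$,
\begin{enumerate}
\item[(i)] $b=1-\sum_{\theta'}\chi_{\theta'}>0$, $\ \sum_{\theta',y'}\psi_{\theta'y'}\le b$, and $P_\theta(\chi_\theta)>1/2$;
\item[(ii)] $P_\theta(f_{\theta y})=Q_\theta(y)$;
\item[(iii)] $P_\theta(b_y)+\sum_{\theta'\ne\theta}P_\theta(f_{\theta'y})\le Q_\theta(y)$.
\end{enumerate}
Then there is a stochastic matrix that carries $P_\theta$ to $Q_\theta$ for every $\theta$.
\end{lemma}

\begin{proof}
For $\xi\in[0,1]^{\Theta\times Y}$, define nonnegative functions on $X$ by
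\[
T_y^\xi=\sum_\theta\xi_{\theta y}f_{\theta y}+b_y\Big(1-\frac1b\sum_{\theta,y'}\xi_{\theta y'}\psi_{\theta y'}\Big).
\]
By (ii) and (iii), $P_\theta(T_y^\xi)=(\xi_{\theta y}+E_{\theta y}(\xi))Q_\theta(y)$, where $E_{\theta y}$ is continuous with values in $[0,1]$. By Brouwer's theorem, the map $\xi\mapsto1-E(\xi)$ has a fixed point. At that point, $P_\theta(T_y^\xi)=Q_\theta(y)$ for all $\theta$ and $y$.

It remains to check that $\sum_yT_y^\xi=1$. By construction,
\[
\sum_yT_y^\xi=1+\sum_\theta\nu_\theta\chi_\theta,\qquad\text{where }\nu_\theta=\sum_y\xi_{\theta y}c_{\theta y}-1.
\]
Integrating against $P_{\theta'}$ gives $\sum_\theta P_{\theta'}(\chi_\theta)\nu_\theta=0$ for every $\theta'$. The matrix $(P_{\theta'}(\chi_\theta))$ is nonnegative, its rows sum to at most one, and its diagonal entries exceed $1/2$. It is strictly diagonally dominant, so $\nu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
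\begin{proof}
\emph{Lower bound.} By H\"older's inequality, the degree-one homogeneous function $(z_\theta)\mapsto\prod_\theta z_\theta^{w(\theta)}$ on the positive orthant is superadditive if $w\ge0$ and subadditive if $w$ is led. So, for led $w$ and any nonzero $\psi\colon S^N\to[0,1]$,
\begin{equation}\label{eq:holder}
\prod_\theta m_\theta^N(\psi)^{w(\theta)}\le\sum_{\mathbf s\in S^N}\psi(\mathbf s)\prod_\theta m_\theta^N(\mathbf s)^{w(\theta)}\le e^{ND_w(M)}.
\end{equation}
Take $p$ uniform, and let $N$ be any integer with the property in Definition~\ref{def:rate}.

First let $\alpha\ge0$, and let $w$ be hybrid with state marginal $\alpha$. Choose $\varphi\colon\Omega\to I$ so that $w$ is supported on the pairs $(\varphi(\omega),\omega)$. Put $P_\omega=\frac1d\sum_{\omega'}m_{\varphi(\omega')\omega}^N$. A jointly acceptable protocol earns at least $\bar u$ under the experiment $P$. Hence $P$ is at least as valuable as $n$ observations of $q$ in every decision problem, and by Blackwell's theorem the latter is a garbling of $P$. Superadditivity and $P_\omega\ge m_{\varphi(\omega)\omega}^N/d$ give
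\[
e^{-nD_\alpha(q)}\ge\sum_{\mathbf s}\prod_\omega P_\omega(\mathbf s)^{\alpha_\omega}\ge d^{-1}e^{-ND_w(M)}.
\]
Thus $N\JD_\alpha(M)\ge nD_\alpha(q)-\log d$.

Next let $\alpha_\omega>1$. Fix a type $y$ and write $Q_{\omega'}=q_{\omega'}^n(y)$ for each state $\omega'$. Consider a safe action that pays zero, and a bet that pays $d/Q_\omega$ in state $\omega$ and $-1/Q_{\omega'}$ in each state $\omega'\ne\omega$. Under $q$, betting exactly when the type is $y$ earns $1/d$. So some protocol, which bets with probability $\psi(\mathbf s)$, gives every agent at least $1/d$. With $g_k=m_{k\omega}^N(\psi)/Q_\omega$, this says
\[
d\,g_k-\sum_{\omega'\ne\omega}\frac{m_{k\omega'}^N(\psi)}{Q_{\omega'}}\ge1\qquad\text{for all }k\in I.
\]
Hence $g_k\ge1/d$ and $m_{k\omega'}^N(\psi)\le d\,g_kQ_{\omega'}$. Take $\tau$ and $(w^j)$ as in Definition~\ref{def:joint}, and let $\mu$ be the agent marginal of $\bar w=\sum_j\tau_jw^j$. It is a probability vector. Raising \eqref{eq:holder} for $w^j$ to the power $\tau_j$ and multiplying over $j$ gives
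\[
e^{N\sum_j\tau_jD_{w^j}(M)}\ge\prod_\theta m_\theta^N(\psi)^{\bar w(\theta)}
\ge d^{1-\alpha_\omega}\prod_kg_k^{\mu_k}\prod_{\omega'\in\Omega}Q_{\omega'}^{\alpha_{\omega'}}
\ge d^{-\alpha_\omega}\prod_{\omega'\in\Omega}Q_{\omega'}^{\alpha_{\omega'}}.
\]
Samples of the same type are equally likely and $\alpha$ sums to one, so the last product sums over $y$ to $e^{nD_\alpha(q)}$. Therefore
\[
N\JD_\alpha(M)\ge nD_\alpha(q)-\alpha_\omega\log d-|\hat S|\log(n+1).
\]
Together, the two cases give $\liminf_nN(n)/n\ge R$.

\medskip
\noindent\emph{Upper bound.} Put $r=R$ and use the notation of Section~\ref{sec:types}. The protocols acceptable to an agent form a closed subset of a compact set, so it suffices to satisfy each finite set of agents. Passing to a subgroup does not decrease $\JD_\alpha$, and our constants do not depend on $I$. We may therefore assume that $I$ is finite, keeping the same $r$. By the minimax theorem, it is enough to show, for each $\lambda\in\Delta(I)$, that $Q_\omega=q_\omega^n$ is a garbling of $P_\omega=\sum_i\lambda_im_{i\omega}^N$. We apply Lemma~\ref{lem:garble} with $\Theta=\Omega$ and with $X$ and $Y$ the sets of types.

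Let $\chi_\omega(x)=1-e^{-\gamma n}$ if $x$ is $(i,\omega)$-typical for some $i$, and $\chi_\omega(x)=0$ otherwise. Put $b=1-\sum_\omega\chi_\omega$. By Lemma~\ref{lem:types}(a), $b$ takes only the values $e^{-\gamma n}$ and $1$, and $1-P_\omega(\chi_\omega)\lesssim e^{-\gamma n}$. We assume from now on that $n\varepsilon^3\ge C_1\log n$ for a large constant $C_1$. Then $P_\omega(\chi_\omega)>1/2$.

For each $x$, let $\varphi_x(\omega)$ be an agent who maximizes $m_{i\omega}^N(x)$, and put $b_y(x)=b(x)\one\{y=y(x,\varphi_x)\}$. Either $b(x)=e^{-\gamma n}$, or $K_\theta(x)>\zeta$ for all $\theta$. In both cases, Lemma~\ref{lem:types}(c) gives $b(x)P_\omega(x)\lesssim e^{-\gamma n}Q_\omega(y(x,\varphi_x))$. Summing over types,
\begin{equation}\label{eq:left}
P_\omega(b_y)\lesssim e^{-\gamma n}Q_\omega(y).
\end{equation}

We now define $f_{\omega y}$ so that (ii) holds and
\begin{equation}\label{eq:cross}
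\psi_{\omega y}\lesssim e^{-2\gamma n},\qquad P_{\omega'}(f_{\omega y})\lesssim e^{-\gamma n}Q_{\omega'}(y)\quad\text{for }\omega'\ne\omega.
\end{equation}
Let $z=\KL(y\|q_\omega)$. If $z\le\zeta$, put $\psi_{\omega y}=0$ and $c_{\omega y}=Q_\omega(y)/P_\omega(\chi_\omega)\le2$. As $y$ is $(i,\omega)$-typical for every $i$, Lemma~\ref{lem:types}(b) gives \eqref{eq:cross}.

If $z>\zeta$, take $(t_j,v_j)$ from Lemma~\ref{lem:dual}(b) with $\hat t=y$. Let $x_j$ be the type that Lemma~\ref{lem:types}(d) assigns to $t_j$ and $(j,\omega)$, and put $v_j'=(1-h)v_j\le z-2\gamma$. Since $\ell_{\omega'}\le L$ and $e^{-n\ell_{\omega'}}=Q_{\omega'}(y)/Q_\omega(y)$, those lemmas and \eqref{eq:const} give
\[
m_{j\omega}^N(x_j)\gtrsim e^{-nv_j'},\qquad
\frac{m_{k\omega'}^N(x_j)}{m_{j\omega}^N(x_j)}\lesssim e^{-\gamma n}\,e^{-n(v_k'-v_j')}\,\frac{Q_{\omega'}(y)}{Q_\omega(y)}.
\]
Define
\[
g(x)=\max_{j:\,x_j=x}\frac{e^{-nv_j'}}{m_{j\omega}^N(x_j)},
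\]
with $g(x)=0$ if there is no such $j$. Then $g\lesssim1$. For every agent $k$,
\[
m_{k\omega}^N(g)\ge e^{-nv_k'}\ge e^{2\gamma n}Q_\omega(y),\qquad
m_{k\omega'}^N(g)\lesssim e^{-\gamma n}\,e^{-nv_k'}\,\frac{Q_{\omega'}(y)}{Q_\omega(y)}.
\]
The last bound sums one term for each type, so it does not involve $|I|$. Averaging with weights $\lambda_k$ gives
\[
P_\omega(g)\ge e^{2\gamma n}Q_\omega(y),\qquad
\frac{P_{\omega'}(g)}{P_\omega(g)}\lesssim e^{-\gamma n}\frac{Q_{\omega'}(y)}{Q_\omega(y)}.
\]
Hence $c_{\omega y}=0$ and $\psi_{\omega y}=Q_\omega(y)\,g/P_\omega(g)$ satisfy (ii) and \eqref{eq:cross}.

Since $b\ge e^{-\gamma n}$ and the number of types is $\lesssim1$, \eqref{eq:left} and \eqref{eq:cross} give (i) and (iii) once $C_1$ is large enough. So $N(n)\le\lceil(R+\varepsilon)n\rceil$. Taking $\varepsilon=(C_1\log n/n)^{1/3}$, which is at most one for large $n$, proves the stated bound and the convergence of $N(n)/n$ to $R$.

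\medskip
\noindent\emph{Failure of separation.} Let $m_{i\omega}=m_{j\omega'}$ and $q_\omega\ne q_{\omega'}$, and take $p$ uniform. The agents must guess $\omega$ or $\omega'$. They lose one if the other of these two states obtains, and nothing otherwise. Under any protocol, agent $i$'s error probability in $\omega$ and agent $j$'s error probability in $\omega'$ sum to one. So one of them expects to lose at least $1/(2d)$. Under $q$ the optimal expected loss tends to zero. Hence $N(n)=\infty$ for large $n$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:price}}
\begin{proof}
Extra observations can be ignored, so $N^\circ(n)$ is the supremum over $i$ of $N(n)$ for the benchmark $q=m_i$. The lower bound of Theorem~\ref{thm:main} applies to each $i$, and the constant in the upper bound does not depend on $i$. Thus $N^\circ(n)/n\to\sup_i\rho(M\mid m_i)\le\bar r$. The limit is at least one because $\JD_\alpha(M)\le D_\alpha(m_i)$.
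\end{proof}

\subsection{Proof of Proposition~\ref{prop:completion}}
\begin{proof}
A change of prior can be absorbed into $u$. Adding models to a group makes it easier for some agent to have an acceptable protocol, and harder for a protocol to be jointly acceptable. It therefore cannot decrease $N^\circ(n)$. Finally, $(m,m')\succeq^I(\tilde m,\tilde m')$ implies $\conv\{m,m'\}\subseteq\conv\{\tilde m,\tilde m'\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:robust}}
\begin{proof}
The group is separated by compactness. Put $r=\sup_{m\in M}\rho(m\mid q)$, so that $r\le\rho(M\mid q)$. By Theorem~\ref{thm:main} for one agent, $rD_\alpha(m)\ge D_\alpha(q)$ for all $m\in M$ and $\alpha\in\mathcal A$. It suffices to show that $r\JD_\alpha(M)\ge D_\alpha(q)$. For $\alpha\ge0$, this holds because every hybrid model belongs to $M$.

Let $\alpha_\omega>1$, take $\tau$ and $(w^j)$ as in Definition~\ref{def:joint}, and let $\alpha^j$ be the state marginal of $w^j$. Define $\tilde m^j$ by $\tilde m^j_{\omega'}=\sum_kw^j(k,\omega')m_{k\omega'}/\alpha^j_{\omega'}$ if $\alpha^j_{\omega'}\ne0$, and $\tilde m^j_{\omega'}=m_{j\omega'}$ otherwise. By convexity, $\tilde m^j\in M$. The arithmetic--geometric mean inequality gives $D_{w^j}(M)\ge D_{\alpha^j}(\tilde m^j)$. Since $\alpha\mapsto\log\sum_s\prod_{\omega'}q_{\omega'}(s)^{\alpha_{\omega'}}$ is convex,
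\[
r\sum_j\tau_jD_{w^j}(M)\ge\sum_j\tau_jD_{\alpha^j}(q)\ge D_\alpha(q).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
\begin{proof}
\emph{Lower bound.} Let $N$ have the property that defines $N^*(n)$. For every $\varphi\colon\Omega\to I$, Blackwell's theorem shows that $(\hat m_{\varphi(\omega)\omega}^n)_\omega$ is a garbling of $(m_{\varphi(\omega)\omega}^N)_\omega$. By superadditivity, $ND_w(M)\ge nD_w(\hat M)$ for every hybrid $w$.

Let $w$ be led by $\theta=(i,\omega)$. Consider a safe action that pays zero, and a bet that pays $1$ in state $\omega$ and $-1$ elsewhere. Let $\hat\sigma$ bet exactly on the type $y$. A dominating protocol bets with a probability $\psi$ that satisfies $m_\theta^N(\psi)\ge\hat m_\theta^n(y)$, and $m_{\theta'}^N(\psi)\le\hat m_{\theta'}^n(y)$ for all $\theta'\perp\theta$. By \eqref{eq:holder}, $\prod_{\theta'}\hat m_{\theta'}^n(y)^{w(\theta')}\le e^{ND_w(M)}$. Summing over $y$ gives $ND_w(M)\ge nD_w(\hat M)-|\hat S|\log(n+1)$. Hence $\liminf_nN^*(n)/n\ge R^*$.

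\medskip
\noindent\emph{Upper bound.} Put $r=R^*$, use the notation of Section~\ref{sec:types}, and assume $n\varepsilon^3\ge C_1\log n$. Fix a decision problem and a protocol $\hat\sigma$. By sufficiency, we may assume that $\hat\sigma$ depends only on the type. As before, we may assume that $I$ is finite. By the minimax theorem, it suffices to satisfy each positive combination of the constraints $U(\sigma;m_i,\omega)\ge U(\hat\sigma;\hat m_i,\omega)$. Normalize the coefficients within each state to obtain $\lambda_\omega\in\Delta(I)$, and put
\[
\bar P_\omega=\sum_i\lambda_\omega(i)\,m_{i\omega}^N,\qquad\bar Q_\omega=\sum_i\lambda_\omega(i)\,\hat m_{i\omega}^n.
\]
It is enough to show that $\bar Q$ is a garbling of $\bar P$, since applying $\hat\sigma$ to the garbled signal then meets the combined constraint with equality.

We first append to the sample a random guess, for each state, of whose model applies in that state. Let $\pi_\omega(i\mid x)=\lambda_\omega(i)m_{i\omega}^N(x)/\bar P_\omega(x)$. On pairs $(x,\varphi)$ with $\varphi\colon\Omega\to I$, define
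\[
P_{i\omega}(x,\varphi)=m_{i\omega}^N(x)\,\one\{\varphi(\omega)=i\}\prod_{\omega'\ne\omega}\pi_{\omega'}(\varphi(\omega')\mid x).
\]
This is a probability distribution whose $x$-marginal is $m_{i\omega}^N$. Moreover,
\[
\sum_i\lambda_\omega(i)P_{i\omega}(x,\varphi)=\bar P_\omega(x)\prod_{\omega'\in\Omega}\pi_{\omega'}(\varphi(\omega')\mid x).
\]
The last product does not depend on $\omega$, so the right side is a garbling of $\bar P$. It therefore suffices to find one stochastic matrix that carries $P_\theta$ to $Q_\theta=\hat m_\theta^n$ for every $\theta$. We apply Lemma~\ref{lem:garble} with $\Theta=I\times\Omega$. What we have gained is that $P_{i\omega}$ and $P_{j\omega}$ have disjoint supports for $i\ne j$.

For $\theta=(i,\omega)$, put
\[
\chi_\theta(x,\varphi)=(1-e^{-\gamma n})\,\one\{\varphi(\omega)=i\text{ and $x$ is $\theta$-typical}\}.
\]
By Lemma~\ref{lem:types}(a), at most one $\chi_\theta$ is nonzero at each point, and $P_\theta(\chi_\theta)>1/2$. Put $b=1-\sum_\theta\chi_\theta$ and $b_y=b\cdot\one\{y=y(x,\varphi)\}$. Either $b(x,\varphi)=e^{-\gamma n}$, or $K_\theta(x)>\zeta$ for all $\theta=(\varphi(\omega),\omega)$. By Lemma~\ref{lem:types}(c), $b_y(x,\varphi)m_{i\omega}^N(x)\lesssim e^{-\gamma n}Q_{i\omega}(y)$ whenever $\varphi(\omega)=i$. Averaging over $\varphi$ and summing over $x$,
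\begin{equation}\label{eq:left2}
P_\theta(b_y)\lesssim e^{-\gamma n}Q_\theta(y).
\end{equation}

Fix $\theta=(i,\omega)$ and $y$. If $y$ is $\theta$-typical, put $\psi_{\theta y}=0$ and $c_{\theta y}=Q_\theta(y)/P_\theta(\chi_\theta)\le2$. Otherwise, take $t$ from Lemma~\ref{lem:dual}(c) with $\hat t=y$, take the corresponding type $x^*$ from Lemma~\ref{lem:types}(d), and put $c_{\theta y}=0$ and
\[
\psi_{\theta y}(x,\varphi)=\one\{\varphi(\omega)=i,\ x=x^*\}\frac{Q_\theta(y)}{m_\theta^N(x^*)}\lesssim e^{-nh\hat K_\theta(y)}\le e^{-2\gamma n}.
\]
In both cases (ii) holds, and $f_{\theta y}(x,\varphi)=\one\{\varphi(\omega)=i\}\,g_{\theta y}(x)$ for a function $g_{\theta y}$ that satisfies
\begin{equation}\label{eq:cross2}
g_{\theta y}(x)\,m_{\theta'}^N(x)\lesssim e^{-\gamma n}Q_{\theta'}(y)\qquad\text{for all $x$ and all }\theta'\perp\theta.
\end{equation}
In the first case, this is Lemma~\ref{lem:types}(b). In the second, the left side is
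\[
\lesssim Q_\theta(y)\,e^{-n(1-h)[\hat K_{\theta'}(y)-\hat K_\theta(y)]-n\varepsilon\delta}\le e^{-n(\varepsilon\delta-hL)}Q_{\theta'}(y),
\]
and \eqref{eq:const} applies.

At a given point $(x,\varphi)$, only the $d$ indices $\theta=(\varphi(\omega),\omega)$ can have $\psi_{\theta y}\ne0$. So $\sum_{\theta,y}\psi_{\theta y}\lesssim e^{-2\gamma n}$, and (i) holds for large $C_1$. To check (iii), fix $\theta'=(k,\omega')$. We have $P_{\theta'}(f_{\theta y})=0$ for $\theta=(i,\omega')$ with $i\ne k$. Hence, by \eqref{eq:cross2},
\[
\sum_{\theta\ne\theta'}P_{\theta'}(f_{\theta y})\le\sum_{\omega\ne\omega'}\sum_xm_{\theta'}^N(x)\max_ig_{(i,\omega)y}(x)\lesssim e^{-\gamma n}Q_{\theta'}(y).
\]
With \eqref{eq:left2}, this gives (iii) for large $C_1$. Thus $N^*(n)\le\lceil(R^*+\varepsilon)n\rceil$, and the choice $\varepsilon=(C_1\log n/n)^{1/3}$ completes the proof.
\end{proof}

\end{document}
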